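# Driven quantum coarsening beyond the classical universality class

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum rotors placed between biased leads are believed to coarsen like a classical undriven magnet. We show that this fails at zero temperature when the density of states of the leads diverges as $|E|^r$ at a Fermi level. Each exponent $s=1+2r\in(0,1)$ then defines a universality class of its own. Assuming only that the Lagrange multiplier scales with the age, we derive from the full large-$M$ equations the growth law $t^{s/2}$ and the exact aging correlation. No change of clock maps it onto the classical one. The solution is linearly stable in dimensions $d\le3$. For the strong-coupling equations the assumption is not needed: we prove the exponents for $d<4$ and the whole scaling function for $d\le2$.

---

Universality is the organizing principle of phase ordering. After a classical quench into the ordered phase the final temperature affects amplitudes but not scaling functions, as the solution of the spherical model illustrates [1]. Interest later turned to quantum systems traversed by a current, where a voltage was found to act as a temperature [2]. Aron, Biroli and Cugliandolo [3,4] carried this picture into the ordered phase of $M$-component rotors at large $M$. For $d=3$ they obtained the classical aging correlation and coherence length,

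$$C(t,t_w)\simeq q\left[\frac{2\sqrt{t\,t_w}}{t+t_w}\right]^{d/2},\qquad \ell(t)\propto t^{1/2}.\tag{1}$$

The temperature $T$, the voltage $V$ and the strength $\Gamma$ of quantum fluctuations enter only through the plateau $q$. They argued that such classical scaling is generic.

Their derivation relies on Ohmic friction at low frequency, as does a later study of zero-temperature quantum noise [5]. Friction with power-law memory has been treated for quenches to classical [6] and quantum [7] critical points. Inside ordered phases it is known to slow down growth, from simulations and scaling arguments [8]. To our knowledge no two-time scaling function has been computed there.

Several questions are therefore open. Can the leads themselves take the rotors out of the class (1)? If growth is slower, is (1) restored by measuring time through the coherence length? Does a voltage always act as a temperature?

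The purpose of this Letter is to answer them within the model of Ref. [3]. We first determine the phase diagram for leads with a singular density of states. We then obtain the aging solution, Eqs. (7)–(9), keeping inertia, quantum noise and drive. This step uses one scaling hypothesis, stated as (H) below. Finally we test that solution for stability, and dispense with (H) at strong coupling.

The rotors have the Hamiltonian

$$H_S=\frac{\Gamma}{2M}\sum_i\mathbf L_i^2-\sum_{i<j}J_{ij}\,\mathbf n_i\cdot\mathbf n_j,\qquad \mathbf n_i^2=M,$$

with $\hbar=e=1$. We use the large-$M$ Keldysh action of Refs. [3,4] unchanged, with the leads included at second order in the coupling. As shown there, in the eigenbasis of $J_{ij}$ it is equivalent to

$$m\ddot x_\epsilon+[\Sigma_0+\epsilon+z(t)]\,x_\epsilon-\int_0^t\!dt'\,\Sigma(t-t')\,x_\epsilon(t')=\xi(t),\qquad \int d\epsilon\,w(\epsilon)\,\|x_\epsilon(t)\|^2=1.\tag{2}$$

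Here $m=1/\Gamma$, $\Sigma$ is the retarded self-energy of the leads and $\Sigma_0=\int_0^\infty\Sigma$. The noise $\xi$ is stationary and Gaussian with spectrum $K(\omega)$, and $\|x\|^2=\langle|x|^2\rangle$. The function $z(t)$ is the Lagrange multiplier minus its critical value. The correlation is $C(t,t_w)=\int w\,\langle x_\epsilon(t)x_\epsilon(t_w)\rangle$.

The label $\epsilon$ is the distance of an eigenvalue from the edge of the spectrum. Its density $w$ is normalized and has bounded support. It obeys $w\simeq w_0\epsilon^{d/2-1}$ at the edge and $w\lesssim\epsilon^{d/2-1}$ everywhere, where $\lesssim$ means "at most a constant times". The infinite-range spin glass has $d=3$, and a $d$-dimensional ferromagnet has $\epsilon\propto k^2$.

The initial state has finite kinetic energy and is uncorrelated with the couplings and the leads. Only single-mode covariances are observable, so we may give all modes the same noise and initial data.

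The two leads are at $T=0$, with chemical potentials $0$ and $V>0$ and Fermi functions $f_L,f_R$. They share the symmetric density of states

$$\rho(E)=|E|^r\varrho(E),\qquad -\tfrac12<r<0,\qquad s\equiv1+2r .$$

The envelope $\varrho$ is any positive, even, smooth rational function that decays at least as $E^{-4}$. Higher-order van Hove points produce such divergences; a monkey saddle has $r=-1/3$ [9].

The leads absorb an energy $\omega$ at the rate

$$S(\omega)=\gamma\int dE\,\rho(E)\rho(E+\omega)\big\{f_L(E)[1-f_R(E+\omega)]+L\leftrightarrow R\big\},$$

where $\gamma$ is proportional to the squared coupling. One has $K(\omega)=S(\omega)+S(-\omega)$ and $A(\omega)\equiv\mathrm{Im}\,\Sigma(\omega)=S(\omega)-S(-\omega)$. For $\omega>0$ this gives

$$A(\omega)=\gamma\left[\int_{-\omega}^0+\int_{V-\omega}^V\right]dE\,\rho(E)\rho(E+\omega)>0.\tag{3}$$

The first integral is $\omega^s$ times a smooth even function. The second is smooth except for a singularity of order $|\omega-V|^{1+r}$. The real part of $\Sigma$ inherits these exponents, so that

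$$\Sigma_0-\Sigma(\omega)=\eta\,(-i\omega)^s+O(\omega),\tag{4}$$

with $\eta\propto\gamma$. The remainder may be differentiated. We choose the unit of time such that $\eta=1$.

The noise is white at low frequency, since $K(0)=2\gamma\int_0^V\rho^2$. It is bounded because $\rho$ is square integrable, and $K\ge|A|$ decays only as a power. The bath temperature of Ref. [3], $T^*=K(0)/2A'(0)$, thus vanishes at every voltage.

At $z=0$ the response of a mode is $R_\epsilon(\omega)=[\epsilon-m\omega^2+\Sigma_0-\Sigma(\omega)]^{-1}$. Positivity of $A$ excludes poles in the upper half plane. Together with (4) it also gives, for real $\omega$,

$$|R_\epsilon(\omega)|\lesssim(\epsilon+|\omega|^s+\omega^2)^{-1}.\tag{5}$$

The stationary part of the correlation and the plateau are

$$C_{\rm st}(\tau)=\int d\epsilon\,w\int\frac{d\omega}{2\pi}\,K(\omega)\,|R_\epsilon(\omega)|^2e^{-i\omega\tau},\qquad q=1-C_{\rm st}(0).\tag{6}$$

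As in Ref. [3], the ordered phase is the region $q>0$. For $d<4$ the $\epsilon$ integral behaves as $|\omega|^{s(d/2-2)}$. The lower critical dimension is therefore $4-2/s$ instead of $2$, and even a chain can order under bias if $s<2/3$. (See Ref. [10] for low-dimensional order stabilized by memory in other driven models.) From now on $4-2/s<d<4$.

Order also survives any voltage. For $|\omega|\le1$ the integral $\int w|R_\epsilon|^2d\epsilon$ is bounded, uniformly in $m$, by a constant times $|A|^{-\max(1,\,2-d/2)}$, which is integrable. For $|\omega|\ge1$ and large $m$, $|R_\epsilon|\le2/(m\omega^2)$. Dominated convergence gives $q\to1$ as $\Gamma\to0$. The finite critical voltage found in Ref. [3] at $\Gamma=0$ has disappeared.

We come now to the relaxation after a quench to $q>0$. Our hypothesis is

$$t^s z(t)\ \text{ has a finite limit, }-c,\ \text{ as } t\to\infty.\tag{H}$$

By (4), it says that $z$ introduces no time scale shorter than the age. This is the usual large-$M$ ansatz for critical quenches [7,11]. It allows $c=0$, and hence includes the classical behavior $z\propto1/t$. Nothing is assumed about $C$ or the response.

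With $\Gamma_E$ the Euler function, define

$$a=\frac{sd}4,\qquad \Phi(p)=\frac{\Gamma_E(1+p)}{\Gamma_E(1+p-s)},\qquad \psi(p)=\Phi(a+p)-\Phi(a),$$

$$y(u)=\sum_{j\ge0}\frac{(-u)^j}{\psi(s)\,\psi(2s)\cdots\psi(js)}.\tag{7}$$

**Our main result is that (H) forces $c=\Phi(a)$ and**

$$C(t,t_w)=C_{\rm st}(t-t_w)+q\,F(t/t_w)+o(1),\tag{8}$$

$$F(\theta)=\theta^a\,\frac{\int_0^\infty du\,u^{d/2-1}\,y(u)\,y(\theta^su)}{\int_0^\infty du\,u^{d/2-1}\,y(u)^2}.\tag{9}$$

The error vanishes as $t_w\to\infty$, uniformly for bounded $t/t_w\ge1$. At fixed $\epsilon t^s$ the structure factor is $\|x_\epsilon(t)\|^2\propto t^{sd/2}y(\epsilon t^s)^2$, so that $\ell(t)\propto t^{s/2}$. The function $F$ depends on $s$ and $d$ only. For $s\to1$ one finds $y=e^{-u}$ and $c=d/4$, and recovers (1).

A probabilistic form of $y$ makes the comparison with (1) simple. The Beta integral gives

$$\psi(p)=\int_0^\infty dv\,\nu(v)(1-e^{-pv}),\qquad \nu(v)=\frac{s}{\Gamma_E(1-s)}\,\frac{e^{-(1+a)v}}{(1-e^{-v})^{1+s}}.$$

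Let $Z_\sigma$ be the increasing process that makes independent jumps of size $v$ at rate $\nu(v)$. It is known [12] that $I=\int_0^\infty e^{-sZ_\sigma}d\sigma$ has moments $j!/[\psi(s)\cdots\psi(js)]$. Hence $y(u)=\mathbb E\,e^{-uI}$ is positive and decreasing. Term by term, it satisfies

$$u\,y(u)=\int dv\,\nu(v)\,[y(ue^{-sv})-y(u)].\tag{10}$$

Since $I\ge e^{-sZ_1}$, the integral $\int y\,du=\mathbb E\,I^{-1}\le e^{-\psi(-s)}$ is finite. Integrating (10) then gives $\int u\,y\,du=-\psi(-s)\int y\,du<\infty$. Thus $\int u^{d/2-1}y\,du$ converges. With $I'$ an independent copy of $I$,

$$F(\theta)=\theta^{-a}\,\frac{\mathbb E\,(I+\theta^{-s}I')^{-d/2}}{\mathbb E\,(I+I')^{-d/2}}\ \simeq\ \mathcal A\,\theta^{-sd/4}\qquad(\theta\to\infty).$$

The variable $I$ is not constant, because $\psi(2s)<2\psi(s)$. Strict convexity therefore gives $\mathcal A>2^{d/2}$.

Suppose that $F$ were the function (1) written in another increasing clock $L(t)$. Then $L(t)/L(t_w)$ would depend only on $t/t_w$, so $L$ would be a power. The decay exponent would fix $L\propto t^s$, and (1) would require $\mathcal A=2^{d/2}$. The class is thus different from the classical one in every clock.

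We now prove (8). The starting point is the pair of estimates

$$|R_\epsilon(\tau)|\lesssim b_\epsilon(\tau)\equiv\min(\tau^{s-1},\,\epsilon^{-2}\tau^{-1-s}),\qquad R_0(\tau)\simeq\frac{\tau^{s-1}}{\Gamma_E(s)}\quad(\tau\to\infty).\tag{11}$$

To obtain them, consider a singularity of order $|\omega-\omega_0|^\beta$, with $0<|\beta|<1$ and the corresponding bounds on two derivatives. It contributes $O(\tau^{-1-\beta})$ to the Fourier transform, as one sees by cutting the integral at $|\omega-\omega_0|=1/\tau$ and integrating by parts.

At $\omega_0=0$, Eqs. (4) and (5) allow $\beta=-s$ with a constant independent of $\epsilon$, or $\beta=s$ with a constant proportional to $\epsilon^{-2}$. At $\omega_0=\pm V$ one has $\beta=1+r>s$. The difference $R_0-(-i\omega)^{-s}=O(|\omega|^{1-2s})$ is subleading. The same argument shows that $\dot R_\epsilon(\tau)\to0$ uniformly in $\epsilon$. At short times $R_\epsilon$ and $\dot R_\epsilon$ are bounded.

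Let $\tilde x_\epsilon=R_\epsilon*\xi+m[\dot x(0)R_\epsilon+x(0)\dot R_\epsilon]$ be the solution for $z=0$, where $*$ denotes convolution on $[0,t]$. Equation (2) can be written in two ways:

$$x_\epsilon=\tilde x_\epsilon-R_\epsilon*(z\,x_\epsilon),\tag{12}$$

$$x_\epsilon=\tilde x_0-R_0*[(z+\epsilon)\,x_\epsilon].\tag{13}$$

The condition $d>4-2/s$ means $2a>2s-1$. As $K$ is bounded, $\|\tilde x_0(t)\|^2\lesssim1+\int_0^tR_0^2=o(t^{2a})$. Also, (H) gives $|z|\lesssim t^{-s}$. The argument has four steps.

(i) The fast modes are stationary. Take $\epsilon_0=Ut^{-s}$ with $U\ge1$. Applying Minkowski's inequality and the constraint to (12),

$$\Big[\int_{\epsilon>\epsilon_0}w\,\|x_\epsilon-\tilde x_\epsilon\|^2\Big]^{1/2}\lesssim\int_0^tdt'\,b_{\epsilon_0}(t-t')\,t'^{-s}\lesssim U^{-1}+U^{-2}.$$

The two terms come from $t'>t/2$ and $t'<t/2$. Moreover $\tilde x_\epsilon$ approaches the stationary process of (6) in the $w$-weighted norm, because $\int w\int_0^\infty R_\epsilon^2\,d\tau$ is finite. The modes with $\epsilon>Ut_w^{-s}$ therefore contribute $C_{\rm st}(t-t_w)+O(1/U)+o(1)$ to $C$.

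(ii) The slow modes grow at most as $t^a$. Equation (13) defines $x_\epsilon(t)$ as an entire function of complex $\epsilon$. Let $B(\Lambda)$ be the maximum of $\|x_\epsilon(t)\|/(1+t)^a$ over $t\le\Lambda$ and $|\epsilon|(1+t)^s\le1$. For every $U$ there is a constant $C_U$ such that

$$\|x_\epsilon(t)\|\le C_U\,B(\Lambda)\,(1+t)^a\qquad\text{for } t\le\Lambda,\ \ |\epsilon|\le U\Lambda^{-s}.\tag{14}$$

Up to $t\simeq U^{-1/s}\Lambda$ this is the definition of $B$. The remaining times span a fixed ratio, and are covered by Gronwall's inequality for the kernel $\tau^{s-1}$ [13] applied to (13).

Suppose that $B$ is unbounded, and choose $\Lambda\to\infty$ such that the maximum is reached at $t=\Lambda$. The functions $u\mapsto x_{u\Lambda^{-s}}(\Lambda)/(B\Lambda^a)$ are entire and, by (14), locally uniformly bounded. Each has norm at least one at some point of the unit disk. Project it on its own direction at that point. By Montel's theorem a subsequence of these projections converges to a nonzero entire function.

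However, the constraint bounds their squared integral over $0<u<1$, with weight $u^{d/2-1}$, by $O(B^{-2})$. The limit must then vanish on a segment, which is a contradiction. Hence $B$ is bounded.

(iii) The amplitude obeys $c\le\Phi(a)$. Introduce

$$\mathcal I^sg(t)=\frac1{\Gamma_E(s)}\int_0^t(t-t')^{s-1}g(t')\,dt',\qquad \mathcal Tg=\mathcal I^s(t^{-s}g),\qquad \mathcal T\,t^p=\frac{t^p}{\Phi(p)}.$$

For $p\ge a$, $\mathcal T$ acts on $g/t^p$ as a convolution in $\ln t$. Its kernel is positive and integrable, with Fourier transform $1/\Phi(p+i\vartheta)$. Since $\nu$ is strictly decreasing, $\mathrm{Im}\,\Phi(p+i\vartheta)\ne0$ for $\vartheta\ne0$. By Wiener's lemma [14], $1-c\mathcal T$ then has a bounded inverse in the norm $\sup|g|/t^p$ whenever $c\ne\Phi(p)$.

Suppose $c>\Phi(a)$. As $\Phi$ increases to infinity, $c=\Phi(p_*)$ for some $p_*>a$. Take a smooth nonzero $\chi\ge0$ supported in $[1,2]$, and set $\chi_\Lambda(t)=\Lambda^{-s}\chi(t/\Lambda)$. The integral $\int|\chi_\Lambda(\omega)|^2/K\,d\omega$ is finite. There is therefore a linear functional $\Xi$ of the noise, of finite variance, with $\langle\Xi\,\xi(t)\rangle=\chi_\Lambda(t)$.

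The function $g(t)=\langle\Xi\,x_0(\Lambda t)\rangle$ vanishes for $t<1$. By (ii), $N=\sup|g|/t^a$ is finite. Equations (13), (11) and (H) give, as $\Lambda\to\infty$,

$$(1-c\mathcal T)g=\mathcal I^s\chi+o(1)\,(1+N)\,t^a\qquad(t\ge1).$$

Inverting $1-c\mathcal T$ shows that $N$ stays bounded. Now integrate against $t^{-1-p_*}$. The left side gives $[1-c/\Phi(p_*)]\int g\,t^{-1-p_*}dt=0$, whereas the right side tends to a positive number. Hence $c\le\Phi(a)$.

(iv) The scaling limit is unique. Put $X_\Lambda(u,t)=\Lambda^{-a}x_{u\Lambda^{-s}}(\Lambda t)$. By (11), (13), (14) and (H),

$$X_\Lambda=\mathcal I^s[(c\,t^{-s}-u)X_\Lambda]+o(1),$$

locally uniformly in $u$ and $t>0$. The first term on the right is equicontinuous. The projections of $X_\Lambda$ on any sequence of unit random variables thus have a convergent subsequence.

The limit $\sum_jY_j(t)u^j$ is entire in $u$. By (ii) and Cauchy's estimate, $|Y_j|\lesssim t^{a+js}$. The coefficients obey

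$$(1-c\mathcal T)Y_0=0,\qquad(1-c\mathcal T)Y_j=-\mathcal I^sY_{j-1}.$$

By (iii), $c<\Phi(a+js)$ for $j\ge1$, so $Y_0$ determines all the $Y_j$.

If $c<\Phi(a)$, then $Y_0=0$ and $X_\Lambda\to0$. Step (i) at equal times would give $q=O(1/U)$ for every $U$, contrary to $q>0$. Hence $c=\Phi(a)$.

The bounded function $Y_0/t^a$ is now invariant under convolution with a probability density, so it is constant (the Choquet–Deny theorem [14]). Solving the recursion gives the series (7). Since the projections were arbitrary,

$$\|X_\Lambda(u,t)-X_\Lambda(0,1)\,t^a\,y(ut^s)\|\to0.$$

Take $\Lambda=t_w$. The modes with $\epsilon<Ut_w^{-s}$ contribute to $C$ the amount

$$w_0\,\|X_\Lambda(0,1)\|^2\,\theta^a\int_0^Udu\,u^{d/2-1}y(u)\,y(\theta^su)+o(1).$$

We add the contribution found in (i), fix the prefactor from $C(t,t)=1$, and let $U\to\infty$. This proves (8) and (9).

The linear response follows from the same estimates. The response $G_\epsilon(t,t_w)$ of a mode obeys (12) with $\tilde x_\epsilon$ replaced by $R_\epsilon(t-t_w)$. For bounded $t/t_w$ one has $|G_\epsilon|\lesssim b_\epsilon(t-t_w)$. At large $\epsilon t_w^s$ this follows by iterating $b_\epsilon*b_\epsilon\lesssim b_\epsilon/\epsilon$, and otherwise from Gronwall's inequality. Dominated convergence then gives

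$$R(t,t_w)\simeq t_w^{\,s-1-sd/2}f_R(t/t_w).$$

The function $f_R$ is positive, since the limiting kernel is a series of positive terms when $c>0$.

The effective temperature [15] is the ratio of the increments of $C$ and of the integrated response over an aging interval. It scales as

$$T_{\rm eff}\propto t_w^{\,s(d-2)/2}.$$

It diverges for $d>2$, as in Ref. [3], but stays finite for $d=2$ and vanishes for $d<2$.

It remains to examine (H). In the scaling limit, inertia and noise have dropped out and the memory kernel is $k(\tau)=s\tau^{-1-s}/\Gamma_E(1-s)$. Write $x_\epsilon=h(t)\,y_\epsilon(t)$, with $h$ the edge mode. Eliminating $z$, and normalizing the condensate to one, gives

$$\int_0^tdt'\,k(t-t')\,\frac{h(t')}{h(t)}\,[y_\epsilon(t')-y_\epsilon(t)]=\epsilon\,y_\epsilon(t),\qquad y_\epsilon(0)=1,\qquad h^{-2}=\int w\,y_\epsilon^2.\tag{15}$$

For $w=w_0\epsilon^{d/2-1}$, Eq. (10) shows that $h\propto t^a$, $y_\epsilon=y(\epsilon t^s)$ is an exact solution.

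We first show that this solution is linearly stable for $d\le3$ and all $s$. Let $h\propto t^a(1+\delta\,t^p)$ with $\mathrm{Re}\,p\ge0$. The left side of (15) generates jumps from $t$ to $te^{-v}$ at rate $t^{-s}\nu(v)$. Up to a time change [16], this is the process $te^{-Z_\sigma}$. The perturbation multiplies the rate by $1-\delta\,t^p(1-e^{-pv})$. With $I_\sigma=\int_0^\sigma e^{-sZ}$, the first-order change at $t=1$ is

$$\delta y_\epsilon=-\delta\,\mathbb E\!\int\! d\sigma\,e^{-\epsilon I_\sigma-pZ_\sigma}\!\int\! dv\,\nu(v)(1-e^{-pv})\big[y(\epsilon e^{-s(Z_\sigma+v)})-y(\epsilon e^{-sZ_\sigma})\big].$$

Insert this in the constraint and integrate over $\epsilon$. A mode exists only if $Q(p)=1$, where

$$Q(p)=\frac{\mathbb E\int d\sigma\,e^{-pZ_\sigma}\int dv\,\nu(v)\,D(v)\,(1-e^{-pv})}{\mathbb E\,(I+I')^{-d/2}},$$

$$D(v)=(P+P'e^{-sv})^{-d/2}-(P+P')^{-d/2}.$$

Here $P=I'+I_\sigma$ and $P'=e^{-sZ_\sigma}I''$, with $I'$ and $I''$ independent copies of $I$.

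Without the two factors containing $p$, the weight in $Q$ is positive and has total mass $d/4$. Indeed, by (10) the mass equals $-\int u^{d/2}yy'\,du\big/\int u^{d/2-1}y^2du$.

The weight $\nu D$ also decreases with $v$. First, $D'(v)e^{-2av}$ is proportional to $(1+Pe^{sv}/P')^{-d/2-1}$, so $D(v)/(e^{2av}-1)$ decreases. Second,

$$\nu(v)(e^{2av}-1)\propto\frac{\sinh av}{\sinh v}\,\frac{1+e^{-v}}{(1-e^{-v})^s}$$

decreases because $a<1$.

A decreasing density is a mixture of uniform densities on intervals starting at zero. By the maximum modulus principle,

$$|Q(p)|\le\frac d4\,\sup_{\vartheta>0}\Big|1-\frac{1-e^{-i\vartheta}}{i\vartheta}\Big|=\frac d4\,\sup_{\vartheta>0}\Big[1-\frac2{\vartheta^2}\int_0^\vartheta v\cos v\,dv\Big]^{1/2}.$$

For $\vartheta\le\pi/2$ the bracket is at most $1$. For $\pi/2\le\vartheta\le3.7$ it is at most $2-(\pi^2/4+\pi-2)/\vartheta^2$. For larger $\vartheta$ it is at most $1+2(1+\sqrt{1+\vartheta^2})/\vartheta^2$. All three bounds are below $1.74<16/9$. Thus $|Q|<1$ for $d\le3$, and there is no growing or log-periodic mode.

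We can go further at strong coupling. In the unit of time $\eta=1$, the inertia is of order $\gamma^{-2/s}$. The noise intensity and the Ohmic term in (4) are of order $\gamma^{1-1/s}$. Formally, as $\gamma\to\infty$, Eqs. (15) with the full density $w$ describe the entire quench, starting from $h(0)=1$.

Consider any solution for which $h>0$ and $y_\epsilon$ are continuous and the integral in (15) converges absolutely. **Without assuming (H), we shall show that**

$$h\asymp t^a,\qquad\ell\asymp t^{s/2},\qquad C(t,t_w)\asymp(t_w/t)^{sd/4}\qquad(t\ge t_w\ge1,\ d<4),\tag{16}$$

**and that $C(t,t_w)\to F(t/t_w)$ for $d\le2$.** The symbol $\asymp$ denotes upper and lower bounds up to constants. In particular, (16) rules out (1) for the spin glass.

Evaluating (15) at a maximum or at a first zero shows that $0<y_\epsilon\le1$. We claim that $y_\epsilon$ is nonincreasing, and hence that $h$ is nondecreasing.

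If not, maximize $y_\epsilon(t_2)/y_\epsilon(t_1)$ over $\epsilon$ and over $t_1\le t_2$ in a bounded interval, and call the maximum $\kappa>1$. At the maximizer, $y_\epsilon\ge y_\epsilon(t_1)$ on $[0,t_1]$ and $y_\epsilon\le y_\epsilon(t_2)$ on $[t_1,t_2]$. Since $k$ decreases, (15) gives $h(t_2)y_\epsilon(t_2)<h(t_1)y_\epsilon(t_1)$, that is, $h(t_1)/h(t_2)>\kappa$. The constraint requires $h(t_1)/h(t_2)\le\kappa$, a contradiction.

Next we need a comparison rule. For $b\ge0$, let $y^{[b]}$ be the series (7) with $a$ replaced by $b$; it has the same positivity and integrability properties as $y$. Then

$$\frac{h(t')}{h(t)}\le\kappa\Big(\frac{t'}t\Big)^b\ \text{ for all } t'<t\quad\Longrightarrow\quad y_\epsilon(t)\le y^{[b]}(\epsilon t^s/\kappa),\tag{17}$$

and likewise with both inequalities reversed. Indeed, for the decreasing comparison function the left side of (15) is at most the right side. A positive maximum of the difference is therefore impossible.

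Taking $b=0$ and $\kappa=1$ gives $y_\epsilon(t)\le y^{[0]}(\epsilon t^s)$. The constraint then gives $h\ge c_1t^a$, with $0<c_1\le1$.

Let $B=\max_{1\le t\le\Lambda}h/t^a$. Up to time $\Lambda$ we have $h(t')/h(t)\ge(c_1/B)(t'/t)^a$, so that $y_\epsilon(t)\ge y(B\epsilon t^s/c_1)$. The constraint now yields $B\lesssim B^{d/4}$, and $B$ is bounded because $d<4$.

These bounds give the first two relations in (16). The third follows from $C=h(t)h(t_w)\int w\,y_\epsilon(t)y_\epsilon(t_w)$ and $y_\epsilon(t)\le y_\epsilon(t_w)\le1$.

To prove convergence, let $e^\Delta$ be the ratio of the upper to the lower limit of $h/t^a$, and take $\kappa>e^\Delta$. The premise of (17) with $b=a$, and its reverse with $1/\kappa$, hold with room to spare once $t'$ exceeds some $t_0$.

For bounded $u=\epsilon t^s$, the times $t'<t_0$ contribute only $O(\epsilon\,t^{-1-a})$ to the integral in (15). The spare room absorbs this for $t$ beyond some $t_1$. Up to $t_1$, all the functions compared equal $1-O(\epsilon)$. Therefore, as $t\to\infty$ at fixed $u$,

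$$y(\kappa u)-o(1)\le y_\epsilon(t)\le y(u/\kappa)+o(1).\tag{18}$$

We insert this in the constraint, with $y^{[0]}$ as dominating function, and let $\kappa\downarrow e^\Delta$. The result is $\Delta\le(d/2)\Delta$, so $\Delta=0$ for $d<2$.

For $d=2$, suppose that $\Delta>0$. When $t'/t$ is close to one, the bound $h(t')/h(t)\le1$ improves on the premise of (17) by a fixed amount, uniformly as $\kappa\downarrow e^\Delta$. The upper comparison function then satisfies its inequality with a fixed margin for $1\le u\le2$.

It remains an upper bound after we subtract a small smooth positive bump supported in that interval, because at $u>2$ the subtraction only lowers the left side of (15). This gives the strict inequality $\Delta<(d/2)\Delta$, which is absurd. Hence $\Delta=0$ for all $d\le2$, and (18) yields $C\to F$.

The leads therefore select the universality class of driven coarsening. Their low-frequency friction fixes both the growth law and the shape of the aging correlation, while $V$ and $\Gamma$ enter the latter only through $q$. The classical law (1) is the endpoint $s=1$ of this family. At $T>0$ the slope $A'(0)$ is finite and of order $T^{s-1}$. We thus expect a crossover back to (1) at $t\sim1/T$, which would make temperature a relevant perturbation inside the ordered phase.

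Two gaps remain at large $M$. At finite coupling (H) is a hypothesis: we have shown that it excludes the classical solution and admits only (8), but we have not derived it from the initial condition. At strong coupling and $d=3$ we have proved the exponents and linear stability, but not global convergence to $F$. Finite $M$, where topological defects may move under the same memory, is also left for future work.

---

[1] L. F. Cugliandolo and D. S. Dean, J. Phys. A **28**, 4213 (1995); G. Ben Arous, A. Dembo, and A. Guionnet, Probab. Theory Relat. Fields **120**, 1 (2001).

[2] A. Mitra, S. Takei, Y. B. Kim, and A. J. Millis, Phys. Rev. Lett. **97**, 236808 (2006).

[3] C. Aron, G. Biroli, and L. F. Cugliandolo, Phys. Rev. Lett. **102**, 050404 (2009), arXiv:0809.0590.

[4] C. Aron, G. Biroli, and L. F. Cugliandolo, Phys. Rev. B **82**, 174203 (2010), arXiv:1005.2414.

[5] S. Wald, M. Henkel, and A. Gambassi, J. Stat. Mech. (2021) 103105, arXiv:2106.08237.

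[6] J. Bonart, L. F. Cugliandolo, and A. Gambassi, J. Stat. Mech. (2012) P01014, arXiv:1109.4107.

[7] P. Gagel, P. P. Orth, and J. Schmalian, Phys. Rev. B **92**, 115121 (2015), arXiv:1507.05821.

[8] L. Chen, J. Zhao, and H. Wang, arXiv:1803.05128; T. Tang, H. Yu, and T. Zhou, arXiv:1808.01471; *Anomalous coarsening driven by spin-liquid memory in kagome spin ice*, arXiv:2612.29195.

[9] A. Shtyk, G. Goldstein, and C. Chamon, Phys. Rev. B **95**, 035137 (2017).

[10] *Stabilization of long-range order in low-dimensional nonequilibrium O(N) models*, arXiv:2507.01959.

[11] H. K. Janssen, B. Schaub, and B. Schmittmann, Z. Phys. B **73**, 539 (1989).

[12] J. Bertoin and M. Yor, Probab. Surv. **2**, 191 (2005). The moment formula is due to P. Carmona, F. Petit, and M. Yor.

[13] D. Henry, *Geometric Theory of Semilinear Parabolic Equations* (Springer, 1981), Sec. 7.1.

[14] Wiener's lemma: if $\mathcal K$ is integrable and $1-\hat{\mathcal K}$ has no real zero, then $\delta-\mathcal K$ has a convolution inverse equal to $\delta$ plus an integrable function; see W. Rudin, *Fourier Analysis on Groups* (Interscience, 1962). For the second theorem see G. Choquet and J. Deny, C. R. Acad. Sci. Paris **250**, 799 (1960).

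[15] L. F. Cugliandolo, J. Kurchan, and L. Peliti, Phys. Rev. E **55**, 3898 (1997).

[16] J. Lamperti, Z. Wahrsch. Verw. Gebiete **22**, 205 (1972).
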